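\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\swapnumbers
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem*{definition}{Definition}
\newtheorem{numpar}[subsection]{}
\newenvironment{lemma}{\begin{numpar}\textbf{Lemma.}\itshape}{\end{numpar}}
\newenvironment{para}[1]{\begin{numpar}\textbf{#1}}{\end{numpar}}

\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\REnd}{\mathbb{R}\underline{\operatorname{End}}}
\newcommand{\sSet}{\mathbf{sSet}}
\newcommand{\Bimod}{\mathbf{Bimod}}
\newcommand{\Ef}{E^{\mathrm{f}}}
\newcommand{\HH}{H\!H}

\begin{document}

\title[Cospans of the unit]{Cospans of the unit, and an elementary proof\\
of the non-linear Deligne conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

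\begin{abstract}
Kock and To\"en proved that in any monoidal model category the derived
endomorphisms of the unit $I$ form a simplicial $2$-monoid. We give a
direct proof, without simplicial localization or $\infty$-categories.
The $2$-monoid is the nerve of a category of cospans
$I\to Y\leftarrow I$, and its two multiplications are gluing and tensor
product.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\noindent\textbf{The non-linear Deligne conjecture.}
Endomorphisms of the unit of a monoidal category can be composed and can
be tensored, and each operation is a homomorphism for the other. Kock
and To\"en showed that this persists, up to coherent homotopy, for
derived endomorphisms. The purpose of this note is to give an elementary
proof of their result \cite[Theorem~2]{KT}.

\begin{theorem*}[Kock--To\"en]
For every monoidal model category $(M,\otimes,I)$, the function complex
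$\REnd_M(I)$ is weakly equivalent to the underlying simplicial set of a
simplicial $2$-monoid (see \ref{mon}).
\end{theorem*}

As in \cite{KT}, monoidal model categories are those of
Hovey~\cite{Hovey}. The unit need not be cofibrant or fibrant, and no
symmetry, enrichment, properness or cofibrant generation is assumed. For
bimodules over a simplicial monoid, the theorem is the non-linear
counterpart of Deligne's conjecture on Hochschild cohomology
(Section~\ref{sec:hh}).

\medskip

The proof in \cite{KT} rests on three pieces of theory: the simplicial
localization of Dwyer and Kan, the fact that it preserves products up to
equivalence, and the theorem of \cite{DK} that its mapping spaces are
the function complexes. One can instead pass to the monoidal
$\infty$-category underlying $M$ \cite[Example~4.1.7.6]{Lurie}, but this
too requires a theory of localization and an identification of its
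mapping spaces. We use none of these results. We write the $2$-monoid
down, and compare it with the definition of $\REnd_M(I)$ by resolutions.

First, consider cospans $I\to Y\leftarrow I$ whose right leg lies in a
class of arrows with suitable closure properties. They can be glued end
to end, and they can be tensored. This gives a $2$-monoid, in which the
Segal maps are isomorphisms in one direction and nerves of right
adjoints in the other.

Second, take the class of arrows which become trivial cofibrations when
tensored with any cofibrant object. Pushing out along such arrows lets
us replace the left-hand copy of $I$ by a resolution, and the function
complex is then read off from a single bisimplicial set.

Besides Mac Lane's strictification and textbook facts on model
categories, all recalled below, the argument uses only that natural
transformations give homotopies and that the diagonal of bisimplicial
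sets preserves weak equivalences. Like \cite{KT}, we do not treat the
linear conjecture or the little discs operad. Nor do we compare our
$2$-monoid structure with theirs, beyond Remark~\ref{pi0}.

\medskip

\noindent\textbf{Earlier work.}
Most of the ingredients have precedents. Nerves of categories of zigzags
as function complexes go back to Dwyer and Kan, and the homotopy colimit
in \ref{compare} adapts the method of \cite[\S7]{DK}. For zigzags of two
arrows see Weiss~\cite{Weiss} and Dugger~\cite{Dugger}, who also
corrects a step in \cite{DK}; Dwyer and Hess \cite[\S2]{DH} allow
certain non-cofibrant sources in the left proper case. Organizing spans
or cospans by diagrams on intervals is standard, see for instance
\cite{RS}, and Nuiten~\cite{Nuiten} models localizations in this way.
The factorization in \ref{source} is Brown's~\cite{Brown}.
Muro~\cite{Muro} applies the same factorization to the unit in order to
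make it cofibrant in a new model structure, and he too tests
equivalences by tensoring with a cofibrant replacement of the unit. He
assumes cofibrant generation and a stronger unit axiom, which the
retract argument in \ref{tame} allows us to avoid.

Closest in spirit is the use of categories of extensions of the unit,
with splicing and tensor product, by Schwede~\cite{Schwede} and
Shoikhet~\cite{Sh1}. These works, and the analogues of the theorem
proved in \cite{Sh2} and \cite{LV}, concern abelian categories. Our
contribution is the choice of a class of cospans for which both steps
above are short and work in every monoidal model category.

\section{Cospans in monoidal categories}\label{sec:cospans}

\begin{para}{Nerves.}
We say \emph{equivalence} for weak equivalence, and write $N$ for the
nerve. Two standard facts will be used.
\begin{enumerate}
\item[{[F1]}] A natural transformation of functors induces a homotopy on
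nerves. Hence a functor with an adjoint induces an equivalence, and a
category with an initial object has contractible nerve
\cite[\S1]{Quillen}.
\item[{[F2]}] If a map of bisimplicial sets is an equivalence for each
fixed value of one of the two indices, then its diagonal is an
equivalence \cite[Ch.~IV, \S1]{GJ}.
\end{enumerate}
\end{para}

\begin{para}{Simplicial $2$-monoids.}\label{mon}
We follow the terminology of \cite{KT}. A simplicial object $X$ in
$\sSet$ is a \emph{monoid} if $X_0=*$ and the Segal maps
$X_p\to (X_1)^p$, induced by the edges $\{i-1,i\}\subset[p]$, are
equivalences. A map of monoids is an equivalence if it is so in
degree~$1$. Repeating the definition with monoids in place of simplicial
sets gives the notion of \emph{simplicial $2$-monoid}. Such an object is
a functor $X:\Delta\op\times\Delta\op\to\sSet$, and its underlying
simplicial set is $X_{1,1}$.
\end{para}

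\begin{para}{The categories of cospans.}
Let $(C,\otimes,I)$ be a strict monoidal category with pushouts, and let
$T$ be a class of arrows with the following properties.
\begin{enumerate}
\item[{[T1]}] $T$ contains the isomorphisms, and is closed under
composition and under pushout along arbitrary arrows.
\item[{[T2]}] If $u:I\to Y$ and $u':I\to Y'$ are in $T$, then so is
$u\otimes u':I\to Y\otimes Y'$.
\end{enumerate}
Order the intervals $[i,j]$, $0\le i\le j\le p$, by inclusion. Let $E_p$
be the category of functors $[i,j]\mapsto Y_{ij}$ from this poset to $C$
such that
\[
Y_{ii}=I\quad\text{and}\quad (Y_{jj}\to Y_{ij})\in T
\qquad\text{for all } i\le j.
\]
Its morphisms are the natural transformations which are the identity on
each $Y_{ii}$. Thus $E_0=*$, and $E_1$ is the category of cospans
$I\to Y\leftarrow I$ with right leg in $T$. The formula
$(\alpha^*Y)_{ij}=Y_{\alpha(i)\alpha(j)}$, for $\alpha$ in $\Delta$,
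makes $E_\bullet$ a simplicial object in categories.
\end{para}

\begin{lemma}\label{segal}
The Segal functor $E_p\to(E_1)^p$ has a left adjoint.
\end{lemma}

\begin{proof}
An object of $(E_1)^p$ is a zigzag
\[
Y_{00}\to Y_{01}\leftarrow Y_{11}\to Y_{12}\leftarrow\cdots
\to Y_{p-1,p}\leftarrow Y_{pp}
\]
with all $Y_{ii}=I$ and all backward arrows in $T$. Extend it to all
intervals by letting $Y_{ij}$ be the colimit of the part between
$Y_{ii}$ and $Y_{jj}$, an iterated pushout. For $i<j$ the arrow
$Y_{i+1,j}\to Y_{ij}$ is a pushout of $Y_{i+1,i+1}\to Y_{i,i+1}$. So by
[T1] the composite $Y_{jj}\to Y_{j-1,j}\to\cdots\to Y_{ij}$ is in $T$,
and the extension lies in $E_p$. By the universal property of colimits,
a morphism from it to any object of $E_p$ is the same as a morphism of
the underlying zigzags.
\end{proof}

\begin{para}{The second multiplication.}
By [T2], the formula $(Y\otimes Y')_{ij}=Y_{ij}\otimes Y'_{ij}$ defines
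a product on $E_p$. It is strictly associative, has the constant diagram
$I$ as strict unit, and commutes with the operators $\alpha^*$. We can
therefore form the bar construction
\[
X_{k,p}=(NE_p)^k,
\]
whose faces in the variable $k$ multiply two adjacent factors or drop an
outer one, and whose degeneracies insert the unit. Each $X_{k,\bullet}$
is a monoid, by \ref{segal} and [F1]. Moreover $X_{0,\bullet}=*$, and
the Segal maps in the variable $k$ are isomorphisms. We have proved:
\end{para}

\begin{theorem}\label{thm:cospans}
If $T$ satisfies \textup{[T1]} and \textup{[T2]}, then $NE_1$ is the
underlying simplicial set of a simplicial $2$-monoid.\qed
\end{theorem}

\section{Cospans in monoidal model categories}

\begin{para}{The axioms.}
Let $(M,\otimes,I)$ be a monoidal model category
\cite[Def.~4.2.6]{Hovey}: a model category, with functorial
factorizations, carrying a closed monoidal structure subject to the
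pushout product axiom and the unit axiom. We write $q_A:QA\to A$ for the
natural trivial fibration from a cofibrant object, and $\eta_A:A\to RA$
for the natural trivial cofibration to a fibrant object. The axioms will
be used in the following form, where $X$ is any cofibrant object.
\begin{enumerate}
\item[{[M1]}] The functor $-\otimes X$ preserves colimits, cofibrations
and trivial cofibrations.
\item[{[M2]}] If $q:P\to I$ is an equivalence with $P$ cofibrant, then
$q\otimes X$ and $X\otimes q$ are equivalences.
\end{enumerate}
The unit axiom is [M2] for $q=q_I$. Any other $q$ lifts to an
equivalence $P\to QI$, which $-\otimes X$ and $X\otimes-$ preserve by
Ken Brown's lemma: left Quillen functors preserve equivalences between
cofibrant objects \cite[Lemma~1.1.12]{Hovey}.

Every monoidal category is monoidally equivalent to a strict one
\cite[XI.3]{MacLane}. Transporting the model structure along such an
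equivalence, we may assume that $M$ is strict.
\end{para}

\begin{definition}
An arrow $u$ of $M$ is \emph{tame} if $u\otimes X$ is a trivial
cofibration for every cofibrant $X$.
\end{definition}

Trivial cofibrations are tame by [M1]. When $I$ is cofibrant they are
the only tame arrows.

\begin{lemma}\label{tame}
The tame arrows satisfy \textup{[T1]} and \textup{[T2]}, and they are
equivalences.
\end{lemma}

\begin{proof}
[T1] is inherited from the trivial cofibrations, because $-\otimes X$
preserves pushouts. For [T2], write $u\otimes u'\otimes X$ as
\[
X\xrightarrow{\;u'\otimes X\;}Y'\otimes X
\xrightarrow{\;u\otimes(Y'\otimes X)\;}Y\otimes Y'\otimes X.
\]
The first arrow is a trivial cofibration. Hence $Y'\otimes X$ is
cofibrant, and the second arrow is a trivial cofibration too.

For the last claim, consider the arrows
\[
QA\otimes QI\xrightarrow{\;q_A\otimes QI\;}A\otimes QI
\xrightarrow{\;A\otimes q_I\;}A,
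\]
which are natural in $A\in M$. Their composite equals
$q_A\circ(QA\otimes q_I)$, an equivalence by [M2]. So every arrow $u$ of
$M$ becomes a retract of $u\otimes QI$ in $\Ho(M)$. If $u$ is tame, it
is therefore invertible in $\Ho(M)$, and an arrow with this property is
an equivalence \cite[Thm.~1.2.10]{Hovey}.
\end{proof}

\begin{para}{Varying the source.}
From now on $T$ is the class of tame arrows. (For the size of the
resulting categories, see \ref{size}.) It remains to identify $NE_1$.
For $A\in M$, let $E(A)$ be the category of cospans
\[
A\xrightarrow{\;f\;}Y\xleftarrow{\;u\;}I,\qquad u\text{ tame},
\]
whose morphisms are the arrows $Y\to Y'$ commuting with both legs.
Precomposition makes $E(A)$ a contravariant functor of $A$, and
$E(I)=E_1$.
\end{para}

\begin{lemma}\label{source}
If $q:P\to I$ is an equivalence with $P$ cofibrant, then
$q^*:NE(I)\to NE(P)$ is an equivalence.
\end{lemma}

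\begin{proof}
If $t:A\to B$ is tame, then $t^*:E(B)\to E(A)$ has a left adjoint, which
sends $A\to Y\leftarrow I$ to $B\to B\amalg_AY\leftarrow I$; the new
right leg is tame by [T1]. So $t^*$ is an equivalence on nerves.

Now factor $(q,\id):P\amalg I\to I$ as a cofibration followed by an
equivalence,
\[
P\amalg I\xrightarrow{\;(j,s)\;}Z\xrightarrow{\;r\;}I.
\]
Since $P$ is cofibrant and $rs=\id$, the arrow $s$ is a trivial
cofibration, hence tame. We claim that $j$ is tame as well. For
cofibrant $X$, the arrow $j\otimes X$ is by [M1] a composite of
cofibrations
\[
P\otimes X\longrightarrow(P\otimes X)\amalg X\longrightarrow Z\otimes X.
\]
As $s\otimes X$ is an equivalence, so is $r\otimes X$. As
$rj\otimes X=q\otimes X$ is an equivalence by [M2], so is $j\otimes X$.
This proves the claim.

Thus $s^*$ and $j^*$ are equivalences on nerves. The same follows for
$r^*$, since $s^*r^*=\id$, and then for $q^*=j^*r^*$.
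\end{proof}

\begin{para}{Function complexes.}\label{def:rend}
Choose a cosimplicial resolution of $I$, that is, a Reedy cofibrant
cosimplicial object $P^\bullet$ with a degreewise equivalence to the
constant object $I$. Each $P^n$ is cofibrant, and the functor
\[
F=\Hom_M(P^\bullet,-):M\longrightarrow\sSet
\]
preserves equivalences between fibrant objects; see
\cite[\S5.4]{Hovey} or \cite[Ch.~16]{Hirschhorn}. By definition,
$\REnd_M(I)$ is $F(RI)$, up to equivalence.
\end{para}

\begin{lemma}\label{compare}
The simplicial sets $NE(I)$ and $F(RI)$ are equivalent.
\end{lemma}

\begin{proof}
Let $\Ef(A)\subset E(A)$ be the full subcategory of cospans with $Y$
fibrant. The inclusion is an equivalence on nerves. Indeed,
$(f,u)\mapsto(\eta_Yf,\eta_Yu)$ is a functor in the other direction, and
$\eta$ gives natural transformations from the identities to both
composites. In particular, the category $U=\Ef(\varnothing)$ of tame
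arrows $I\to Y$ with $Y$ fibrant has contractible nerve, because $\id_I$
is initial in $E(\varnothing)$.

For a functor $G:U\to\sSet$, let $h(G)$ be its homotopy colimit, that
is, the diagonal of the bisimplicial set
\[
(m,n)\longmapsto\coprod_{Y_0\to\cdots\to Y_m\text{ in }U}G(Y_0)_n.
\]
For $G=F$ and fixed $n$, this is exactly $N\Ef(P^n)$. The maps
$N\Ef(I)\to N\Ef(P^n)$ are equivalences by \ref{source} and the previous
paragraph. So [F2] gives equivalences
\[
NE(I)\longleftarrow N\Ef(I)\longrightarrow h(F).
\]

On the other hand, each object $u:I\to Y$ of $U$ is an equivalence by
\ref{tame}. Hence $Y\xrightarrow{\eta_Y}RY\xleftarrow{Ru}RI$ are
equivalences between fibrant objects, natural in $u$, and $F$ takes them
to equivalences. Applying [F2] with $m$ fixed, we get equivalences
\[
h(F)\longrightarrow h(F\circ R)\longleftarrow NU\times F(RI).
\]
Since $NU$ is contractible, the last term is equivalent to $F(RI)$.
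\end{proof}

\begin{para}{Size.}\label{size}
To make all the nerves small, start with the objects $\varnothing$, $I$
and $P^n$, together with one object $Z$ as in \ref{source} for each
$P^n$. Close this set, in countably many steps, under $\otimes$, $R$ and
chosen pushouts, and let $C\subset M$ be the resulting small full
subcategory. Apply Section~\ref{sec:cospans} to $C$, and require
$Y\in C$ in the definition of $E(A)$. Every construction made on cospans
stays within $C$, so the proofs are unchanged.
\end{para}

By \ref{tame} and Theorem~\ref{thm:cospans}, $NE_1$ underlies a
$2$-monoid, and by \ref{compare} it is equivalent to $\REnd_M(I)$. This
is the theorem of the introduction:

\begin{theorem}\label{thm:model}
For every monoidal model category $(M,\otimes,I)$, the function complex
$\REnd_M(I)$ is equivalent to the underlying simplicial set of the
simplicial $2$-monoid $(k,p)\mapsto(NE_p)^k$.\qed
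\end{theorem}

\begin{remark}\label{pi0}
The multiplications are the expected ones. Following a vertex through
the proof of \ref{compare}, one finds that the component of the cospan
$(f,u)$ corresponds to the endomorphism $u^{-1}f$ of $I$ in $\Ho(M)$.
For $Y\in E_2$, let $a_{ij}$ be the endomorphism given in this way by
$Y_{ii}\to Y_{ij}\leftarrow Y_{jj}$. The arrows $y_i:Y_{ii}\to Y_{02}$
satisfy $y_i=y_ja_{ij}$ in $\Ho(M)$, and $y_2$ is invertible, so
$a_{02}=a_{12}a_{01}$. Thus gluing induces composition on $\pi_0$. By
the Eckmann--Hilton argument, so does the tensor product.
\end{remark}

\section{Hochschild cohomology of simplicial monoids}\label{sec:hh}

\begin{para}{Modules and bimodules.}
For completeness we deduce the application given in \cite{KT}. Let $A$
be a strict simplicial monoid. Left modules, right modules and bimodules
over $A$ form model categories, with equivalences and fibrations
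detected in $\sSet$. Their (trivial) cofibrations are generated by the
free modules on the generating (trivial) cofibrations $i$ of $\sSet$
\cite[Thm.~4.1]{SS}. The Hochschild cohomology $\HH(A)$ is the function
complex $\REnd_{\Bimod_A}(A)$.
\end{para}

\begin{lemma}
The closed monoidal category $(\Bimod_A,\otimes_A,A)$ satisfies the
pushout product axiom and the unit axiom.
\end{lemma}

\begin{proof}
The first axiom can be checked on generators \cite[Cor.~4.2.5]{Hovey}.
There it follows, as in \cite{KT}, from the same axiom in $\sSet$,
because the tensor product of the free bimodules on $K$ and $L$ is free
on $K\times A\times L$.

The forgetful functor from bimodules to right modules is a left adjoint
which sends $A\times i\times A$ to the free map on $A\times i$, so it is
left Quillen. Hence $QA\to A$ is an equivalence of cofibrant right
modules. For any bimodule $X$, the left adjoint $-\otimes_AX$ from right
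modules to $\sSet$ sends $i\times A$ to $i\times X$, so it is left
Quillen as well. By Ken Brown's lemma, $QA\otimes_AX\to X$ is an
equivalence. The other side is symmetric.
\end{proof}

Theorem~\ref{thm:model} now gives the non-linear Deligne conjecture
\cite[Theorem~3]{KT}.

\begin{theorem}
For every simplicial monoid $A$, the simplicial set $\HH(A)$ is
equivalent to the underlying simplicial set of a simplicial
$2$-monoid.\qed
\end{theorem}

\end{document}
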